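\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dl}[1]{\frac{\rd #1}{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Singular metrics and Noether's formula]
{Monomialization of singular metrics on real surfaces from Noether's formula}
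\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Grandjean's monomialization theorem for $2$-symmetric tensors
on real analytic surfaces. It assumes neither the principalization of ideals nor the reduction
of singularities of foliations. Both are obtained along the way from one inequality, which
follows from Noether's formula for intersection numbers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the result for inner metrics}

The eigen-directions of an analytic family of symmetric matrices need not depend continuously
on the parameters. They become analytic after blowing up the parameter space, by the work of
Kurdyka \& Paunescu \cite{KuPa} (see also \cite{Gra2}). When the family is a $2$-symmetric tensor
on a surface, the differential of the blowing-up enters the pull-back as well, and the
eigen-directions give rise to two singular foliations.

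\smallskip
The basic example is the inner metric of a singular surface. Hsiang \& Pati \cite{HP} described
it up to quasi-isometry on a suitable resolution of a normal complex surface, and \cite{BBGM}
treats real and complex varieties of dimension at most three. For real surfaces, Grandjean
\cite{Gra1} found an exact diagonal form. Let $X_0$ be a real analytic surface, defined by a
coherent ideal in a real analytic Riemannian manifold $(M_0,\bg_0)$, with singular locus $Y_0$.
Let $\sigma_0:(S,E_0)\to(X_0,Y_0)$ be a resolution of its singularities.

\begin{theorem}[{\cite[Theorem 1.2]{Gra1}}]\label{thm:inner}
Composing $\sigma_0$ with a locally finite sequence of point blowings-up over $E_0$, one obtains
a resolution $\sigma:(X,E)\to(X_0,Y_0)$ such that, near each point of $X$,
$$
\sigma^*\bg_0=\cM_1^2\,\theta_1\otimes\theta_1+\cM_2^2\,\theta_2\otimes\theta_2 .
$$
Here each $\cM_i$ is a monomial in $E$, and each $\theta_i$ is an analytic $1$-form whose
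foliation has only simple singularities and is adapted to $E$. Outside $E$, the images under
$\rd\sigma$ of $\ker\theta_1$ and $\ker\theta_2$ are orthogonal.
\end{theorem}

This is a special case of the main result of that paper, \cite[Theorem 7.1]{Gra1}, which allows
any tensor on a bundle of rank two, possibly indefinite or degenerate. We reprove the general
result as Theorem \ref{thm:main}.

\smallskip
The only earlier proof we know is the original one. It quotes Hironaka's principalization
\cite{Hi} and Seidenberg's reduction of foliations \cite{Se}. It then constructs further sequences
of blowings-up to adapt the reduced foliations to a given divisor and to monomialize their
tangency locus \cite[Section 6]{Gra1}. Some reduction of foliations cannot be avoided: for the
tensor $\eta\otimes\eta$, the theorem contains Seidenberg's theorem for the real $1$-form $\eta$.
We therefore prove this part too. Three observations keep the whole argument short.

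\smallskip
(a) If the divisor is prepared first, the two foliations can be singular only on it, and they can
be written with logarithmic forms from the start. One inequality for the intersection number of the
logarithmic coefficients, followed by Euclid's algorithm, then reduces a foliation and adapts it to
the divisor at the same time. Di-critical blowings-up, nilpotent singularities and tangencies with
the divisor need no separate induction.

(b) The same statement, applied to $\rd f$, monomializes a function $f$. So it also provides the
preparation of the divisor.

(c) The exterior product of the two diagonalizing forms is a Jacobian determinant. Hence the
factors $\cM_i$ and the tangency locus are monomial with no further work.

\smallskip
Most of the ideas used are classical. Van den Essen \cite{vdE} proved Seidenberg's theorem by
applying Noether's formula to the ordinary coefficients of a $1$-form. Following instead the
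colength of a logarithmic coefficient ideal, with a gain at the corners of the divisor, goes back to
Giraud's work on functions in positive characteristic \cite{Gi}. Cano developed the logarithmic
approach for vector fields \cite{Ca}. Pre-simple points and the removal of resonances by Euclid's
algorithm are standard, see \cite{CCD} and \cite[Section 2]{MS}. We take from
\cite[Section 4]{Gra1} the idea of diagonalizing by principalizing the trace-free part of the
tensor. The statements of Propositions \ref{prop:reduction} and \ref{prop:ideals} are well known.
Our contribution is the short route from Noether's formula to Theorem \ref{thm:main}.

\medskip
Section \ref{section:setting} sets the notation and proves the inequality. Section
\ref{section:foliations} deals with foliations, and Section \ref{section:param} with ideals and
diagonalization. The main result is stated and proved in Section \ref{section:main}. Appendix
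\ref{section:inner} deduces Theorem \ref{thm:inner} from it.

\section{Setting - Noether's formula}\label{section:setting}

\emph{Analytic} means real analytic. Until the appendix, a \emph{surface} is a connected analytic
manifold of dimension two. Following the standing hypothesis of \cite[Section 2]{Gra1}, a
\emph{sub-variety} is the zero set of a coherent ideal.

The local ring $\cO_p\simeq\R\{x,y\}$ at a point $p$ is factorial. We write $\nu(a)$ for the order
of $a\in\cO_p$. Two germs $a,b$ are coprime exactly when
$$
[a,b]_p:=\dim_\R\cO_p/(a,b)
$$
is finite. This is the intersection number of the complexified curves, and it is additive with
respect to products in each argument. Recall also that a germ vanishing at $p$ and without multiple
factor has no critical point in a punctured complex neighbourhood of $p$.

\smallskip
A normal crossing divisor (\emph{nc-divisor}) $D$ is given in \emph{adapted coordinates} by
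$\{x=0\}$ at a \emph{regular point} and by $\{xy=0\}$ at a \emph{corner}. It is an
\emph{snc-divisor} if its irreducible components are smooth. A \emph{monomial in $D$} is a germ
$x^k$, respectively $x^ky^l$, and is $1$ at a point outside $D$. Any factor of a monomial is a
monomial up to a unit.

A \emph{modification} is a locally finite composition of point blowings-up. Modifications are
proper, so a composition of two of them is again one. The Jacobian determinant of a modification is
locally a unit times a monomial in its exceptional divisor.

\smallskip
We describe the blowing-up $\pi$ of $p$ by the two charts
$$
(x,t)\mapsto(x,xt),\qquad (s,y)\mapsto(sy,y),
$$
the second being needed only at $s=0$. The exceptional curve $C$ has equation $e=0$, where $e=x$ in
the first chart and $e=y$ in the second. We use the same letter for a function and its pull-back. The
strict transform of $a\neq0$ is $a':=e^{-\nu(a)}a$.

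\begin{theorem}[Noether's formula, {\cite[Section 3.3]{CA}}]
If $a,b\in\cO_p$ are coprime and vanish at $p$, then
$$
[a,b]_p=\nu(a)\nu(b)+\sum_q\,[a',b']_q ,
$$
where $q$ ranges over the complex points of $C$.
\end{theorem}

We use it only through the following

\begin{lemma}\label{lem:noether}
Let $a,b\in\cO_p$ be coprime, let $\delta\in\{0,1\}$, and let $m:=\min(\nu(a),\nu(b)+\delta)$.
At every point $q$ of $C$,
$$
[e^{-m}a,\,e^{\delta-m}b]_q\leq[a,b]_p-m(m-\delta).
$$
\end{lemma}
\begin{proof}
If $a$ or $b$ is a unit, both sides vanish. Otherwise let $k=\nu(a)$ and $l=\nu(b)$. The
restrictions of $a'$ and $b'$ to $C$ are non-zero polynomials of degrees at most $k$ and $l$, so
$[a',e]_q\leq k$ and $[e,b']_q\leq l$. One of the exponents $k-m$ and $l+\delta-m$ is zero. By
additivity and Noether's formula,
$$
[e^{k-m}a',\,e^{l+\delta-m}b']_q\leq[a,b]_p-kl+(k-m)l+(l+\delta-m)k .
$$
For $m=k$, as for $m=l+\delta$, the right side equals $[a,b]_p-m(m-\delta)$.
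\end{proof}

A \emph{chain} is an infinite sequence of points $p_0,p_1,\ldots$ in which $p_{n+1}$ lies on the
exceptional curve of the blowing-up of $p_n$.

\begin{corollary}\label{cor:divide}
Given a chain and $f_1,f_2\in\cO_{p_0}$, one of $f_1,f_2$ divides the other in $\cO_{p_n}$ for all
large $n$.
\end{corollary}
\begin{proof}
We may assume that $f_1,f_2$ are non-zero. At each step, divide them by their greatest common
divisor. By Lemma \ref{lem:noether} with $\delta=0$, the intersection number of the quotients
decreases strictly until one of them is a unit.
\end{proof}

The next lemma turns statements about chains into global ones.

\begin{lemma}\label{lem:tree}
Consider a local property of points, defined on a surface $S$ and on the surfaces obtained from $S$
by successively blowing up points where it fails. Call such points \emph{bad}. Assume that on each
of these surfaces the bad points form a closed discrete set, and that no chain consists only of bad
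points. Then some modification of $S$, all of whose centers are bad, has no bad point.
\end{lemma}
\begin{proof}
Blow up a bad point of $S$, then the bad points of its exceptional curve, and so on. The centers
form a tree with no infinite path. Each vertex has finitely many successors, because an exceptional
curve is compact. By K\"onig's lemma the tree is finite. Doing this over every bad point of $S$
gives the modification.
\end{proof}

\section{Reduction of a singular foliation along a nc-divisor}\label{section:foliations}

Dividing a non-zero germ of $1$-form $\eta$ by the greatest common divisor of its coefficients gives
a form $\theta=A_1\rd x+A_2\rd y$ with $A_1,A_2$ coprime. It generates the \emph{foliation of
$\eta$}.

\begin{definition}[see {\cite[Section 5]{Gra1}}]\label{def:adapted}
The foliation is \emph{adapted} at $p$ to the nc-divisor $D$ in either of the following cases.

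- $\theta(p)\neq0$, and each branch of $(D,p)$ is a leaf or is transverse to the leaves. At a
corner, one of the two branches is a leaf.

- $\theta(p)=0$, each branch of $(D,p)$ is invariant, and the singularity is \emph{simple}: the
linear part of the dual vector field $A_2\partial_x-A_1\partial_y$ has real eigenvalues $\rho_1$ and
$\rho_2\neq0$ with $\rho_1/\rho_2\notin\Q_{>0}$. (They are distinct, so the linear part is
diagonalizable.)
\end{definition}

Let $p\in D$. In adapted coordinates, write $\eta=h\,\omega$ with $h\in\cO_p$ and
$$
\omega=a\dl x+b\,\rd y\ \text{ at a regular point},\qquad
\omega=a\dl x+b\dl y\ \text{ at a corner},
$$
where $a,b\in\cO_p$ are coprime. The \emph{logarithmic generator} $\omega$ is unique up to a unit,
and the number
$$
\mu_p:=[a,b]_p
$$
depends only on $\eta$ and $D$. Define the \emph{type} of $\eta$ at $p$ to be
$$
(\alpha,\beta):=
\begin{cases}
(a(p),\,b(p)) & \text{at a corner},\\
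(\partial_ya(p),\,b(p)) & \text{at a regular point with } a(p)=0,\\
(1,0) & \text{at a regular point with } a(p)\neq0 .
\end{cases}
$$
In the first two cases, the vector field dual to $xy\,\omega$, respectively $x\,\omega$, vanishes at
$p$ and has a triangular linear part with eigenvalues $\beta$ and $-\alpha$. So the type is well
defined up to order and a non-zero factor, and we consider it up to these.

\begin{definition}
The form $\eta$ is \emph{pre-simple} at $p$ if $(\alpha,\beta)\neq(0,0)$. It is \emph{resonant} if
$\beta\neq0$ and $\alpha/\beta\in\Q_{<0}$. It is \emph{final} if it is pre-simple and not resonant.
\end{definition}

\begin{lemma}\label{lem:final}
1) If $\eta$ is final at $p$, its foliation is adapted to $D$ at $p$.

2) Whatever its type at $p$, the form $\eta$ is final at all points $q\neq p$ of $D$ close to $p$.
\end{lemma}
\begin{proof}
1) Suppose that $x$ divides $a$. Then $\alpha=0$, so $b$ is a unit. We have
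$\theta=(a/x)\rd x+b\,\rd y$ at a regular point and $\theta=y(a/x)\rd x+b\,\rd y$ at a corner. The
foliation is non-singular and transverse to $\{x=0\}$, and at a corner $\{y=0\}$ is a leaf. The case
of a corner where $y$ divides $b$ is symmetric.

In the remaining cases $\theta=x\,\omega$, respectively $\theta=xy\,\omega$, has coprime
coefficients, and every branch of $D$ is invariant. If $p$ is a regular point of $D$ and
$a(p)\neq0$, then $\theta(p)\neq0$. Otherwise $p$ is a singularity with eigenvalues $\beta$ and
$-\alpha$, so it is simple.

\smallskip
2) By symmetry, we may assume that $q$ lies on $\{x=0\}$. If $x$ does not divide $a$, then
$a(q)\neq0$ and the type at $q$ is $(1,0)$. If $x$ divides $a$, it does not divide $b$. Then
$b(q)\neq0$ and the type is $(0,1)$.
\end{proof}

After a blowing-up, we replace $\eta$ by its pull-back and $D$ by its total transform.

\begin{proposition}\label{prop:reduction}
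Along any chain with $p_0\in D$, the form $\eta$ is final at $p_n$ for some $n$. If it is final at
$p_n$, it is final at $p_{n+1}$.
\end{proposition}
\begin{proof}
Let $\pi$ be the blowing-up of $p\in D$, and let $q\in C$. The form $\pi^*\omega$ is as follows.
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|c}
 & \text{chart } y=xt & \text{chart } x=sy\\ \hline
p\text{ regular} & \displaystyle (a+yb)\dl x+xb\,\rd t & \displaystyle a\dl s+(a+yb)\dl y\\
p\text{ corner} & \displaystyle (a+b)\dl x+b\dl t & \displaystyle a\dl s+(a+b)\dl y
\end{array}
$$
Put $\delta=1$ if $p$ is a regular point and $\delta=0$ if it is a corner. In all four cases the
logarithmic coefficients at $q$ generate the ideal $(a,e^\delta b)$. With $m$ as in Lemma
\ref{lem:noether}, that lemma shows that $e^{-m}\pi^*\omega$ is a logarithmic generator at $q$ and
that
\begin{equation}\label{eq:mu}
\mu_q\leq\mu_p-m(m-\delta)\leq\mu_p .
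\end{equation}

\smallskip\noindent
{\bf Step 1.} \emph{Every chain contains a pre-simple point.}

Suppose that the type at $p$ is $(0,0)$. Then $a(p)=b(p)=0$, so $\mu_p\geq1$ and $m\geq1$. By
\eqref{eq:mu} we have $\mu_q<\mu_p$, unless $m=\delta=1$. In that case $\nu(a)=1$ and
$\partial_ya(p)=0$, so the linear part of $a$ is $cx$ with $c\neq0$. Then $a/x$ is a unit along $C$
in the first chart, and $\mu_q=0$ unless $q$ is the corner $s=0$.

Thus $\mu$ can fail to drop only when we pass from a regular point to a corner. This cannot happen
twice in a row, so the type cannot stay $(0,0)$ forever.

\smallskip\noindent
{\bf Step 2.} \emph{If the type at $p$ is $(\alpha,\beta)\neq(0,0)$, then the type at $q$ is one of}
\begin{equation}\label{eq:euclid}
(\alpha+\beta,\beta),\qquad(\alpha,\alpha+\beta),\qquad(1,0).
\end{equation}

If $p$ is a corner, then $m=0$. The table gives $(\alpha+\beta,\beta)$ at $t=0$ and
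$(\alpha,\alpha+\beta)$ at $s=0$. Along $C$ the coefficient $a+b$ is the constant $\alpha+\beta$. So
at the other points the type is $(1,0)$ if $\alpha+\beta\neq0$, and $(0,\beta)$ if $\alpha+\beta=0$.

If $p$ is regular and $a(p)\neq0$, then $m=0$ and $(\alpha,\beta)=(1,0)$. The new type is $(1,0)$ in
the first chart and $(1,1)$ at $s=0$.

If $p$ is regular and $a(p)=0$, then $m=1$. Let $cx+\alpha y$ be the linear part of $a$. In the first
chart the coefficients of $e^{-1}\pi^*\omega$ restrict on $C$ to $c+(\alpha+\beta)t$ and $\beta$,
which gives $(1,0)$ or $(\alpha+\beta,\beta)$. At $s=0$ their values are $\alpha$ and $\alpha+\beta$.

\smallskip\noindent
{\bf Step 3.} \emph{Resonances disappear.}

None of the pairs \eqref{eq:euclid} is $(0,0)$, and none is resonant unless $(\alpha,\beta)$ is. So
being final persists. A resonant type can be written as a pair of coprime integers of opposite signs.
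If the next type is resonant too, then \eqref{eq:euclid} gives another such pair, with a smaller sum
of absolute values. This can happen only finitely often.
\end{proof}

\section{Monomial ideals and parameterization of $2$-symmetric tensors}\label{section:param}

We first apply Proposition \ref{prop:reduction} to exact forms.

\begin{proposition}\label{prop:ideals}
Let $I_1,\ldots,I_r$ be non-zero coherent ideals on a surface $S$, and let $V$ be the union of their
zero sets. There is a modification $\sigma$, with centers over $V$, such that $D=\sigma^{-1}(V)$ is
an snc-divisor and each $\sigma^*I_j$ is locally generated by a monomial in $D$.
\end{proposition}
\begin{proof}
In a local domain, the factors of a non-zero principal ideal are invertible, hence principal. So it
is enough to treat the product $I$ of the $I_j$. Call a point bad if there are no local coordinates
there in which the pull-back of $I$ is generated by some $x^ky^l$. Bad points lie over $V$.

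Near any point $p$, the ideal is the product of a germ $f$ and of an ideal of finite colength. The
product of the distinct prime factors of $f$ has no critical zero near $p$, except possibly $p$.
Hence the bad points form a closed discrete set.

Now consider a chain. By repeated use of Corollary \ref{cor:divide}, the ideal becomes principal
along it. Dropping the first terms of the chain, assume that it is generated by $f\in\cO_{p_0}$ with
$f(p_0)=0$. We must show that $f$ becomes a monomial up to a unit, and for this we may assume that $f$
has no multiple factor.

For $n\geq1$, let $E_n$ be the exceptional divisor of the first $n$ blowings-up. In coordinates
adapted to $E_n$ at $p_n$, write $f=x^ky^lg$, where $k\geq1$ and $x\nmid g$. At a regular point
$l=0$, while at a corner $l\geq1$ and $y\nmid g$. The logarithmic coefficients of
$x^{-k}y^{-l}\rd f$ are
$$
a=kg+x\,\partial_xg,\qquad
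b=\begin{cases}\partial_yg&\text{at a regular point},\\ lg+y\,\partial_yg&\text{at a corner}.\end{cases}
$$
They are coprime. Indeed, $\rd f$ has no complex zero outside the complexification of $E_n$, so a
common prime factor could only be $x$ or, at a corner, $y$. But $x\nmid a$, and at a corner
$y\nmid b$.

By Proposition \ref{prop:reduction}, we can choose $n$ so that $\rd f$ is pre-simple at $p_n$. If $g$
is a unit, we are done. If not, the type is $(0,0)$ at a corner and $\partial_yg(p_n)\cdot(k,1)$ at a
regular point. So $p_n$ is a regular point, $(x,g)$ are coordinates, and $f=x^kg$ is a monomial in
them.

Lemma \ref{lem:tree} now makes $I$ monomial in a nc-divisor. Blow up each corner once more. The new
divisor is the union of a smooth strict transform and of disjoint exceptional curves, so it is an
snc-divisor.
\end{proof}

The conclusion clearly persists under further blowings-up of points of $D$.

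\medskip
Let $B$ be an analytic vector bundle of rank two over $S$, with an analytic fiber metric $\bg$. Let
$\cL$ be a non-zero invertible sub-module of the sheaf of sections of $S^2B^\vee$. In a local
orthonormal coframe $(\xi_1,\xi_2)$, a local generator of $\cL$ is a quadratic form
$$
\kappa=\tau\,(\xi_1^2+\xi_2^2)+P\,(\xi_1^2-\xi_2^2)+2Q\,\xi_1\xi_2 .
$$
Its coefficients, its determinant and its trace-free part define three coherent ideals,
$$
I^V=(\tau,P,Q),\qquad I^D=(\tau^2-P^2-Q^2),\qquad I^\Delta=(P,Q),
$$
which do not depend on the generator or on the coframe.

If $I^\Delta=0$, then $\kappa$ is a multiple of $\bg$, and $\cL$ is called \emph{constant along the
fibers}. In this case we fix, as in \cite{Gra1}, any non-zero invertible module $\Theta$ of sections
of $B^\vee$, and we redefine $I^\Delta$ to be the corresponding ideal of $\Theta\otimes\Theta$, which
is non-zero. (Such a $\Theta$ exists, since an analytic vector bundle is generated by its global
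analytic sections \cite{Car,Grau}.)

Let $Y_\cL$ be the union of the zero sets of $I^V$, of $I^\Delta$ and, unless it is the zero ideal,
of $I^D$.

\begin{lemma}\label{lem:diagonal}
Let $\sigma$ be a modification such that $\sigma^*I^\Delta$ is locally principal. Near each point
there is an analytic orthonormal coframe $(\chi_1,\chi_2)$ of $\sigma^*B$ in which
$$
\kappa\circ\sigma=\lambda_1\chi_1^2+\lambda_2\chi_2^2
$$
and which, if $\cL$ is constant along the fibers, also diagonalizes $\Theta\otimes\Theta$. It is
unique up to signs and order.
\end{lemma}
\begin{proof}
Suppose that $\cL$ is not constant along the fibers. After pull-back, $P+iQ$ is a real analytic
function times a nowhere vanishing complex-valued one. So $P+iQ=r\exp(2i\varphi)$ with $r$ and
$\varphi$ real analytic. Rotating the coframe by the angle $\varphi$ gives the formula, with
$\lambda_1=\tau+r$ and $\lambda_2=\tau-r$. Uniqueness holds because $r\neq0$ on a dense set.

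In the constant case, apply this argument to $\Theta\otimes\Theta$. Every orthonormal coframe then
diagonalizes $\kappa$.
\end{proof}

By uniqueness, the coframe is compatible with further blowings-up, and the products $\chi_1\chi_2$
generate a global invertible sheaf $\cQ$. This is the sheaf of \cite[Remark 1]{Gra1}.

\section{Main result: diagonal monomial form of a $2$-symmetric tensor}\label{section:main}

We keep the data $S$, $B$, $\bg$, $\cL$ and the notation of Section \ref{section:param}.

\begin{theorem}[{\cite[Theorem 7.1]{Gra1}}]\label{thm:main}
Let $\cS:TS\to B$ be an analytic mapping of vector bundles which is an isomorphism outside a
sub-variety $Z\neq S$. There is a modification $\sigma:(\wt S,\wt E)\to S$, which can be required to
factor through any given modification of $S$, with the following properties.

\smallskip
1) The sets $\wt Z:=\wt E\cup\sigma^{-1}(Z)$ and $\wt D:=\wt Z\cup\sigma^{-1}(Y_\cL)$ are
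snc-divisors. The non-zero ideals among $\sigma^*I^V$, $\sigma^*I^D$, $\sigma^*I^\Delta$ are locally
generated by monomials in $\wt D$.

\smallskip
2) Each point of $\wt S$ has a neighbourhood $\cU$ carrying analytic $1$-forms $\theta_1,\theta_2$
such that:

i) Each $\theta_i$ generates a foliation which has only simple singularities and is adapted to
$\wt D$ at every point of $\cU$.

ii) With $\wt\cS:=\cS\circ\rd\sigma$ and $\kappa$ a local generator of $\cL$,
\begin{equation}\label{eq:main}
\kappa\circ\wt\cS=\cM\,\big[\ve_1\cN_1\,(\cM_1\theta_1)\otimes(\cM_1\theta_1)
+\ve_2\cN_2\,(\cM_2\theta_2)\otimes(\cM_2\theta_2)\big].
\end{equation}
Here $\ve_i=\pm1$, the monomial $\cM$ generates $\sigma^*I^V$, each $\cN_i$ is zero or a monomial in
$\wt D$, and each $\cM_i$ is a monomial in $\wt Z$. Moreover $\cM_i\theta_i$ is a unit times
$\chi_i\circ\wt\cS$. In particular $\cM_1\cM_2\,\theta_1\cdot\theta_2$ generates $\cQ\circ\wt\cS$,
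and outside $\wt Z$ the images under $\wt\cS$ of $\ker\theta_1$ and $\ker\theta_2$ are orthogonal.
\end{theorem}

The proof also gives the following complement, which corresponds to \cite[Corollary 7.2]{Gra1}.

\begin{corollary}\label{cor:main}
The modification can be chosen so that, in addition:

iii) The coefficient of $\theta_1\wedge\theta_2$ is a unit times a monomial in $\wt Z$.

iv) At a point of $\wt D$, write $\cM_i\theta_i=\cM_i^{\log}\omega_i$, with $\omega_i$ a logarithmic
generator. Let $\cM_{1,2}^{\log}$ be the coefficient of $\omega_1\wedge\omega_2$ with respect to
$\dl x\wedge\rd y$, or to $\dl x\wedge\dl y$ at a corner. Up to units, $\cM_1^{\log}$, $\cM_2^{\log}$
and $\cM_{1,2}^{\log}$ are monomials in $\wt D$, and the germs
\begin{equation}\label{eq:three}
\cM\cN_1\cM_1^{\log},\qquad\cM\cN_2\cM_2^{\log},\qquad\cM_{1,2}^{\log}
\end{equation}
are totally ordered by divisibility.

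v) One of $\cN_1,\cN_2$ equals $1$, and $\cM^2\cN_1\cN_2$ generates $\sigma^*I^D$. Thus the other one
is zero exactly when $\cL$ is everywhere degenerate.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
To make $\sigma$ factor through a given modification $\sigma_R:(R,E_R)\to S$, replace $S$ by $R$,
pull back $B$, $\bg$, $\cL$ and $\Theta$, and replace $\cS$ by $\cS\circ\rd\sigma_R$ and $Z$ by
$E_R\cup\sigma_R^{-1}(Z)$. So we may ignore this requirement. Below, $\sigma$, $\wt Z$ and $\wt D$
refer to the modification constructed so far.

\smallskip\noindent
{\bf Step 1.} \emph{The divisor.}

Apply Proposition \ref{prop:ideals} to an ideal defining $Z$, to the ideal $(\det\cS)$, and to the
non-zero ideals among $I^V,I^D,I^\Delta$. This gives 1). All later centers will lie on $\wt D$, so 1)
will remain true.

Lemma \ref{lem:diagonal} provides local $1$-forms $\eta_i:=\chi_i\circ\wt\cS$. They are well defined
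up to signs and order, and a further blowing-up replaces them by their pull-backs. They satisfy
\begin{equation}\label{eq:eta}
\kappa\circ\wt\cS=\lambda_1\,\eta_1\otimes\eta_1+\lambda_2\,\eta_2\otimes\eta_2,
\qquad \eta_1\wedge\eta_2=J\,\rd x\wedge\rd y .
\end{equation}
Up to a unit, $J$ is the product of $(\det\cS)\circ\sigma$ and of the Jacobian determinant of
$\sigma$. So, now and after any later blowing-up, $J$ is a unit times a monomial in $\wt Z$. In
particular $\eta_1$ and $\eta_2$ have no zero outside $\wt Z$.

\smallskip\noindent
{\bf Step 2.} \emph{The foliations.}

Call a point of $\wt D$ bad if $\eta_1$ or $\eta_2$ is not final there. This does not depend on signs
or order. The bad points form a closed discrete set by Lemma \ref{lem:final}, and no chain consists
of bad points by Proposition \ref{prop:reduction}. By Lemma \ref{lem:tree}, after a modification both
forms are final at every point of $\wt D$.

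\smallskip\noindent
{\bf Step 3.} \emph{The normal form.}

Fix a point. The ideal $(\lambda_1,\lambda_2)=\sigma^*I^V$ is generated by a monomial $\cM$, so one
of the quotients $\lambda_i/\cM$ is a unit. The product $\lambda_1\lambda_2$ generates $\sigma^*I^D$,
so the other quotient is zero or a unit times a monomial. Hence
$\lambda_i=\ve_iu_i^2\cM\cN_i$, with units $u_i$ and with $\cN_i$ as in v).

Write $u_i\eta_i=\cM_i\theta_i$, where $\theta_i$ has coprime coefficients. The first identity in
\eqref{eq:eta} becomes \eqref{eq:main}, and the second becomes
$$
\cM_1\cM_2\,\theta_1\wedge\theta_2=u_1u_2J\,\rd x\wedge\rd y .
$$
So $\cM_1$, $\cM_2$ and the coefficient of $\theta_1\wedge\theta_2$ divide $J$. After moving units
into the $\theta_i$, we get ii) and iii). Choose $\cU$ so small that the $\theta_i$ vanish at most at
the chosen point. Then i) follows from Lemma \ref{lem:final} on $\wt D$, and from $J\neq0$ elsewhere.
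This proves the theorem, together with iii) and v).

\smallskip\noindent
{\bf Step 4.} \emph{The ordering.}

The product $\cM_1^{\log}\cM_2^{\log}\cM_{1,2}^{\log}$ is a unit times $xJ$ or $xyJ$, so its factors
are monomials up to units. Now call a point of $\wt D$ bad if the germs \eqref{eq:three} are not
totally ordered there. Only corners can be bad.

Let $\pi$ be the blowing-up of a corner. Both forms stay final, so Step 3 still applies. At a
pre-simple corner $m=0$, so $\pi^*\omega_i$ is again a logarithmic generator. Also
$\dl x\wedge\dl y$ pulls back to $\dl x\wedge\dl t$ and to $\dl s\wedge\dl y$. Therefore, at the two
new corners, the germs \eqref{eq:three} are the pull-backs of the old ones, up to units. By Corollary
\ref{cor:divide}, no chain consists of bad points, and Lemma \ref{lem:tree} gives iv).
\end{proof}

\begin{remark}
In \cite[Theorem 7.1]{Gra1} the modification is written $\sigma_R\circ\beta'\circ\wt\beta$, with
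$\sigma_R$ given. Here $\beta'$ is Step 1, and $\wt\beta$ consists of the later blowings-up. The last
part of the proof in \cite{Gra1} diagonalizes $\kappa\circ\cS$ on $TS$ rather than $\kappa$ on $B$.
That version is Theorem \ref{thm:main} applied to the bundle $TS$ with any analytic metric, the
identity mapping, the module $\cL\circ\cS$ and the same $Z$.
\end{remark}

\begin{remark}
The wording of Corollary \ref{cor:main} differs from that of \cite[Corollary 7.2]{Gra1} in three
places. In iii), the tangency locus is contained in $\wt Z$, but it need not contain $\wt Z$. In v),
the determinant of $\kappa$ carries the factor $\cM^2$ rather than $\cM$, as $\kappa=x\,\bg$ shows. In
iv), the logarithmic monomials at a corner are those used in \cite[Section 6 and Appendix B]{Gra1},
and $\cM_i^{\log}$ generates the ideal of logarithmic coefficients of $\cM_i\theta_i$. At a regular
point of $\wt D$ we take the greatest common divisor of these coefficients, because their ideal need
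not be principal. An example is the saddle-node $y\,\rd x+x^2\rd y$ along $\{x=0\}$.
\end{remark}

\appendix
\section{The inner metric of a singular surface}\label{section:inner}

By a resolution $\sigma_0:(S,E_0)\to(X_0,Y_0)$ we mean a proper analytic mapping from a
two-dimensional analytic manifold $S$, such that $E_0=\sigma_0^{-1}(Y_0)$ is an snc-divisor and
$S\setminus E_0\to X_0\setminus Y_0$ is an isomorphism. One exists, obtained by a locally finite
sequence of admissible blowings-up, by Hironaka's theorem \cite{Hi,BM}. That theorem serves only to
pass from $X_0$ to the smooth surface on which Theorem \ref{thm:main} starts.

\begin{proof}[Proof of Theorem \ref{thm:inner}]
We work on each connected component of $S$. First we extend the Gauss mapping, as in
\cite[Appendix A]{Gra1} and \cite{BBGM}. The $2\times2$ minors of $\rd\sigma_0$ generate a coherent
ideal whose zeros lie in $E_0$. A modification pulls these minors back and multiplies them all by its
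Jacobian determinant. By Proposition \ref{prop:ideals} we may thus assume that, locally,
$$
\partial_x\sigma_0\wedge\partial_y\sigma_0=h\,w
$$
for a function $h$ and a nowhere vanishing analytic bivector $w$. By continuity $w$ is decomposable,
and the planes it defines form an analytic sub-bundle $B\subset\sigma_0^*TM_0$ containing the image
of $\rd\sigma_0$.

Apply Theorem \ref{thm:main} with $\cS=\rd\sigma_0$, $Z=E_0$ and $\kappa=\bg=\bg_0|_B$. Then
$\lambda_1=\lambda_2=1$, so $\cM=\cN_i=\ve_i=1$ in \eqref{eq:main}. A foliation adapted to $\wt D$ is
adapted to any smaller divisor. This gives the conclusion at all points over $E_0$.

Finally, omit the blowings-up over points of $S\setminus E_0$. At such a point $\cS$ is invertible,
and any local orthonormal coframe gives the conclusion with $\cM_1=\cM_2=1$.
\end{proof}

\end{document}
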